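\documentclass[aps,pre,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}

\begin{document}

\title{Exact steady state of a Brownian particle in an optical trap with a
scattering force of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A harmonic well with a parabolic radiation pressure profile is the minimal model of a non-conservative optical trap. Its steady state has been known to first order in the scattering force. We obtain the full phase space distribution, and the currents in position and velocity space, for every strength of the force and every damping. They are all expressed through one entire function, whose Taylor coefficients obey an explicit linear recurrence and decay at least as fast as $K^n/(n!)^4$. In contrast, the perturbation series for the axial density diverges. This density always has an exponential tail upstream of the trap, and it has one downstream if and only if the axial motion is underdamped. For weak damping we find closed forms, both for generic traps and at the $2:1$ resonance. We also show that in a nearly isotropic trap inertia produces counter-rotating vortices, which are absent at first order and persist as the friction tends to zero.
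\end{abstract}

\maketitle

\section{Introduction}

Since the experiments of Ashkin \cite{ashkin} it has been clear that a laser beam both confines a small particle and pushes it forward. The push is strongest on the beam axis and therefore does not derive from a potential. A particle in a static trap consequently reaches a non-equilibrium steady state, with circulating probability currents known as Brownian vortices \cite{roichman,sun09,sun10}. The simplest model of this effect adds to a harmonic well an axial force that falls off quadratically away from the axis. Moyses {\em et al.} \cite{moyses} computed its overdamped steady state to first order in the force. They found a single toroidal roll, and obtained counter-rotating rolls by adding a quartic term to the force. Mangeat {\em et al.} \cite{mangeat} extended the first order solution to arbitrary damping, where the roll keeps its shape and only its amplitude changes. They also extended the exact power spectrum of \cite{laporta} to include inertia, and they left the full distribution as an open problem. Their theory has been used to interpret experiments on levitated nanoparticles \cite{amarouchene,kleine}. Formal expansions to higher order exist for overdamped systems \cite{osmanovic}, but to our knowledge the model has not been solved beyond perturbation theory. We solve it in this paper.

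Our starting point is a fact used for the spectra in \cite{laporta,mangeat}: the axial coordinate responds linearly to the square of the Gaussian transverse motion. Such quadratic functionals are a classical subject. Kac and Siegert \cite{kacsiegert} reduced their laws to an eigenvalue problem, an approach also used for marine structures driven by waves \cite{naess}. Their link with Sturm-Liouville and Riccati equations is developed in \cite{cameron,darling,pitmanyor}, and a functional of an oscillatory process with constant weight is computed in \cite{virchenko}. In the trap, the weight is the response function of a second damped oscillator, so one meets a matrix Riccati equation with non-constant coefficients. The main step below is an explicit solution of this equation.

We first derive the steady state and its currents, treating the overdamped limit before the general case. The main result is Eq.~(\ref{main}), and its linear term is the solution of \cite{mangeat}. We then determine the tails of the axial distribution and deduce that perturbation theory has zero radius of convergence. Finally we take the limit of weak damping, where the solution reduces to Bessel and hypergeometric functions and where the single roll can give way to rolls of opposite circulation.

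\section{The trap model and its stationary trajectories}

\subsection{Equations of motion}

A particle of mass $M$ and friction coefficient $\gamma$ is coupled to a bath at temperature $T$, with $k_B=1$. We denote its transverse position and velocity by ${\bf r}=(x,y)$ and ${\bf u}=(v_x,v_y)$, and set $\rho=|{\bf r}|$ and $u=|{\bf u}|$. The potential and the scattering force are those of \cite{moyses,mangeat},
\begin{equation}
V=\frac{\kappa}{2}(\rho^2+\eta z^2),\qquad
{\bf F}=\varepsilon\kappa a\left(1-\frac{\rho^2}{a^2}\right){\bf e}_z ,
\end{equation}
with $\eta>0$. We move the origin to the point of zero force $z=\varepsilon a/\eta$, and measure lengths in units of $\sqrt{T/\kappa}$ and times in units of $\sqrt{M/\kappa}$. The Langevin equations become
\begin{align}
\ddot{\bf r}+\Gamma\dot{\bf r}+{\bf r}&=\sqrt{2\Gamma}\,{\bm\xi}_\perp,\label{langr}\\
\ddot z+\Gamma\dot z+\eta z&=\sqrt{2\Gamma}\,\xi_z-g\rho^2,\label{langz}
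\end{align}
with independent unit white noises and
\begin{equation}
\Gamma=\frac1Q=\frac{\gamma}{\sqrt{\kappa M}},\qquad g=\varepsilon\sqrt{\frac{T}{\kappa a^2}} .
\end{equation}
Here $Q$ is the quality factor. We take $g>0$, since the reflection $z\to-z$ reverses its sign.

\subsection{The axial motion as a functional of the transverse motion}

The response function of the axial oscillator is
\begin{equation}
G(s)=\frac{e^{-\mu_-s}-e^{-\mu_+s}}{\mu_+-\mu_-},\qquad
\mu_\pm=\frac\Gamma2\pm\sqrt{\frac{\Gamma^2}{4}-\eta},
\end{equation}
with $G(s)=se^{-\Gamma s/2}$ at critical damping. Let ${\bf r}(t)$ be the equilibrium solution of Eq.~(\ref{langr}). At $t=0$ the stationary solution of Eq.~(\ref{langz}) is $z=z_T+z_S$, $v_z=v_T+v_S$, where
\begin{equation}
z_S=-g\int_0^\infty ds\,G(s)\rho^2(-s),\qquad
v_S=-g\int_0^\infty ds\,\dot G(s)\rho^2(-s).\label{stat}
\end{equation}
The thermal parts $z_T$ and $v_T$ are centered Gaussian variables of variances $1/\eta$ and $1$, independent of each other and of the transverse motion. We write $P_0(z)$ for the density of $z_T$.

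This steady state exists for all $g$ and is unique. Indeed, for two solutions driven by the same noise, the difference in $({\bf r},{\bf u})$ decays exponentially. The mean absolute difference in $\rho^2$ then decays exponentially, and by Eq.~(\ref{langz}) so does that in $(z,v_z)$.

\section{Exact calculation of the steady state distribution and currents}
\label{secexact}

We transform the steady state density $P$ in the axial variables only,
\begin{equation}
\hat P({\bf r},{\bf u};k,p)=\int dz\,dv_z\;e^{kz+pv_z}P({\bf r},{\bf u},z,v_z).
\end{equation}
Imaginary $k$ and $p$ give the Fourier transform. A hat has the same meaning for marginal densities and currents. With $\Sigma=k^2/\eta+p^2$, Eq.~(\ref{stat}) and the independence of $x$ and $y$ give
\begin{equation}
\hat P=\frac{e^{(\Sigma-\rho^2-u^2)/2}}{(2\pi)^2}\,
\phi(x,v_x;gk,gp)\,\phi(y,v_y;gk,gp),\label{factor}
\end{equation}
where
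\begin{equation}
\phi(x,v;k,p)=\left\langle\exp\left(-\int_0^\infty ds\,p_sX_s^2\right)\right\rangle_{x,v},
\qquad p_s=kG(s)+p\dot G(s).\label{phi}
\end{equation}
Here $(X_s,U_s)=(x(-s),\dot x(-s))$ is the past of one transverse coordinate, conditioned on $(X_0,U_0)=(x,v)$. The transverse motion obeys detailed balance, so $(X_s,-U_s)$ follows the original Langevin equation. The generator of $(X_s,U_s)$ is therefore
\begin{equation}
{\cal L}=-v\partial_x+(x-\Gamma v)\partial_v+\Gamma\partial_v^2 .
\end{equation}

The weight $p_s$ is one component of the linear flow $\dot k_s=-\eta p_s$, $\dot p_s=k_s-\Gamma p_s$ started at $(k,p)$. Along this flow $d/ds=-N$, where
\begin{equation}
N=\eta p\,\partial_k+(\Gamma p-k)\,\partial_p .\label{N}
\end{equation}
The flow has decay rates $\mu_\pm$. We fix $0<\sigma<\min{\rm Re}\,\mu_\pm$ and use the norm $\|(k,p)\|=\sup_{s\ge0}e^{\sigma s}(|k_s|+|p_s|)$ on $\mathbb{C}^2$, for which
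\begin{equation}
\|(k_s,p_s)\|\le e^{-\sigma s}\|(k,p)\| .\label{contract}
\end{equation}

Two properties of $\phi$ will be needed. The first is analyticity. The variables $X_s$ and $U_s$ are Gaussian, with bounded means and with variances at most $1$. For $0<c<1/2$, Jensen's inequality gives
\begin{equation}
\left\langle\exp\left(c\int_0^\infty ds\,\sigma e^{-\sigma s}X_s^2\right)\right\rangle_{x,v}
\le\sup_s\left\langle e^{cX_s^2}\right\rangle_{x,v}<\infty .\label{jensen}
\end{equation}
Hence $\phi$ is analytic in a strip $|{\rm Re}\,k|,|{\rm Re}\,p|<c_0$, where $c_0>0$ does not depend on $(x,v)$. The same holds if we condition on $x$ alone, on $v$ alone, or on neither. It is thus enough to compute these averages for small real $(k,p)$.

The second property identifies $\phi$ among the solutions of the Feynman-Kac equation
\begin{equation}
Nf={\cal L}f-px^2f .\label{fk}
\end{equation}
Suppose that $f$ solves Eq.~(\ref{fk}) near $k=p=0$, and that $\ln f$ is a quadratic polynomial in $(x,v)$ whose coefficients are real analytic in $(k,p)$ and vanish at the origin. Then $f=\phi$. To see this, take $(k,p)$ real and small, and set
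\begin{equation}
{\cal M}_t=f(X_t,U_t;k_t,p_t)\exp\left(-\int_0^tds\,p_sX_s^2\right).
\end{equation}
By It\^o's formula ${\cal M}_t$ has no drift, and its noise coefficient is $\sqrt{2\Gamma}\,{\cal M}_t\,\partial_v\ln f$. Equations (\ref{contract}) and (\ref{jensen}) and the Cauchy-Schwarz inequality give $\sup_t\langle{\cal M}_t^4\rangle<\infty$. As $\partial_v\ln f$ is affine in Gaussian variables, the noise coefficient is square integrable, and ${\cal M}_t$ is a uniformly integrable martingale. When $t\to\infty$ the factor $f$ tends to $1$ in probability. Therefore $f(x,v;k,p)=\lim_{t\to\infty}\langle{\cal M}_t\rangle=\phi$.

\subsection{The overdamped limit}

Without inertia, and with time in units of $\gamma/\kappa$, we have $\dot x=-x+\sqrt2\,\xi_x$ and $G(s)=e^{-\eta s}$. The preceding arguments apply with the flow $k_s=ke^{-\eta s}$, and Eq.~(\ref{fk}) is replaced by
\begin{equation}
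\eta k\,\partial_kf=(\partial_x^2-x\partial_x-kx^2)f .
\end{equation}
We substitute $f=\theta^{-1/2}e^{-Rx^2/2}$ and write $\nu=2/\eta$. This gives $R=k\theta'/(\nu\theta)$ and $kR'/\nu+R^2+R=k$, so that $k\theta''+(\nu+1)\theta'=\nu^2\theta$. The analytic solution with $\theta(0)=1$ is
\begin{equation}
\theta(k)={}_0F_1(;\nu+1;\nu^2k)=\prod_{n\ge1}\left(1+\frac{4\nu^2k}{j_{\nu,n}^2}\right),\label{thetaod}
\end{equation}
where $j_{\nu,n}$ are the positive zeros of the Bessel function ${\rm J}_\nu$ \cite{watson}. Setting $\Delta=(1+R)\theta={}_0F_1(;\nu;\nu^2k)$, we obtain
\begin{equation}
\hat P({\bf r};k)=\frac{e^{k^2/2\eta}}{2\pi\theta(gk)}
\exp\left[-\frac{\rho^2\Delta(gk)}{2\theta(gk)}\right].\label{Pod}
\end{equation}
Bessel formulas of this type are classical for a weighted square of a scalar Gauss-Markov process \cite{kacsiegert,pitmanyor,deheuvels}. Our interest is in what they imply for the vortex.

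The steady current is axisymmetric and divergence free. It thus has a stream function $\psi$, with
\begin{equation}
\rho J_z=\partial_\rho\psi,\qquad \rho J_\rho=-\partial_z\psi,\label{stream}
\end{equation}
where $2\pi\psi(\rho,z)$ is the probability flux through the coaxial disc of radius $\rho$ at height $z$. From $J_\rho=-(\partial_\rho+\rho)P$ and $\rho\hat J_\rho=k\hat\psi$ we get $\hat\psi=\rho^2R(gk)\hat P/k$. By Eq.~(\ref{thetaod}), $R(gk)/k=\nu^{-1}\sum_nl_n/(1+l_nk)$ with $l_n=4\nu^2g/j_{\nu,n}^2$. Inverting the transform yields
\begin{equation}
\psi(\rho,z)=\frac{\rho^2}{\nu}\sum_{n\ge1}\int_0^\infty ds\,e^{-s/l_n}P({\bf r},z+s)>0
\qquad(\rho>0).\label{psipos}
\end{equation}
For an overdamped particle, the net flux through every coaxial disc points downstream, however strong the scattering force is. We will see in Sec.~\ref{seccounter} that this can fail with inertia.

\subsection{Arbitrary damping}

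We now seek a solution of Eq.~(\ref{fk}) of the form
\begin{equation}
f=\tau^{-1/2}\exp\left[-\frac{Ax^2+2Bxv+Cv^2}{2\tau}\right],\label{ansatz}
\end{equation}
where $\tau,A,B,C$ depend on $(k,p)$ and equal $1,0,0,0$ at the origin. Let a bar denote division by $\tau$. Matching the coefficients of $1$, $v^2$, $xv$ and $x^2$ gives the Riccati system
\begin{equation}
\begin{aligned}
N\tau&=2\Gamma\tau\bar C, &
N\bar C&=-2\bar B-2\Gamma\bar C-2\Gamma\bar C^2,\\
N\bar B&=\bar C-\bar A-\Gamma\bar B-2\Gamma\bar B\bar C,\qquad &
N\bar A&=2\bar B+2p-2\Gamma\bar B^2 .
\end{aligned}\label{riccati}
\end{equation}
As in the compound matrix method \cite{ngreid}, we add the determinant $E=(AC-B^2)/\tau$ to the unknowns. The system then becomes linear:
\begin{subequations}\label{lin}
\begin{align}
N\tau&=2\Gamma C,\\
(N+2\Gamma)C&=-2B,\\
(N+\Gamma)B&=C-A,\\
NA&=2B+2\Gamma E+2p\tau,\\
(N+2\Gamma)E&=2pC .
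\end{align}
\end{subequations}

What we need is the converse, that a power series solution of Eqs.~(\ref{lin}) solves Eqs.~(\ref{riccati}). The operator $N$ preserves the space of homogeneous polynomials of degree $n$. Give this space the supremum norm on the unit ball. By Eq.~(\ref{contract}) we have $\|e^{-sN}\|\le e^{-n\sigma s}$ there, and integration over $s$ gives
\begin{equation}
\|(N+\zeta)^{-1}\|\le\frac{1}{n\sigma}\qquad(n\ge1,\ {\rm Re}\,\zeta\ge0).\label{resolvent}
\end{equation}
In particular $N+2\Gamma$ is injective on power series. The product rule and Eqs.~(\ref{lin}) give $(N+2\Gamma)(\tau E-AC+B^2)=0$. Hence $\tau E=AC-B^2$, and the first four of Eqs.~(\ref{lin}) are then Eqs.~(\ref{riccati}).

These four equations express everything through $\tau$:
\begin{gather}
C=\frac{N\tau}{2\Gamma},\qquad B=-\frac12(N+2\Gamma)C,\qquad A=C-(N+\Gamma)B,\label{ABC}\\
E=\frac{1}{8\Gamma^2}N(N+\Gamma)(N^2+2\Gamma N+4)\tau-\frac{p\tau}{\Gamma}.
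\end{gather}
The fifth becomes a single linear equation,
\begin{equation}
\Pi(N)\tau=8\Gamma\left[(N+2\Gamma)(p\tau)+pN\tau\right],\qquad
\Pi(N)=N(N+\Gamma)(N+2\Gamma)(N^2+2\Gamma N+4).\label{taueq}
\end{equation}
We write $\tau=\sum_n\tau_n$, with $\tau_n$ homogeneous of degree $n$. Equation (\ref{taueq}) is then equivalent to
\begin{equation}
\tau_n=8\Gamma\,\Pi(N)^{-1}\left[2(N+\Gamma)(p\tau_{n-1})+(k-\Gamma p)\tau_{n-1}\right],
\qquad\tau_0=1 .\label{taurec}
\end{equation}
Each of the five linear factors of $\Pi$ satisfies Eq.~(\ref{resolvent}), and one of them cancels the operator $N+\Gamma$ in the first term. Thus $\|\tau_n\|\le Kn^{-4}\|\tau_{n-1}\|$ for a constant $K(\eta,\Gamma)$, and
\begin{equation}
\|\tau_n\|\le\frac{K^n}{(n!)^4}.
\end{equation}
The functions $\tau,A,B,C,E$ are therefore entire, of order at most $1/4$, and they have real coefficients.

Except at critical damping, the recurrence can be written for scalars. The linear forms
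\begin{equation}
s_\pm=\pm\frac{\mu_\pm p-k}{\mu_+-\mu_-}
\end{equation}
satisfy $Ns_\pm=\mu_\pm s_\pm$ and $s_++s_-=p$. It follows that $\tau=\sum_{m,n\ge0}t_{mn}s_+^ms_-^n$, where $t_{00}=1$, coefficients with a negative index vanish, and
\begin{equation}
t_{mn}=8\Gamma\,\frac{(2L-\mu_+)t_{m-1,n}+(2L-\mu_-)t_{m,n-1}}{L(L^2-\Gamma^2)(L^2+4-\Gamma^2)},
\qquad L=m\mu_++n\mu_-+\Gamma .\label{tmn}
\end{equation}

The function (\ref{ansatz}) meets the conditions stated after Eq.~(\ref{fk}), so it equals $\phi$ for small real $(k,p)$. The identity $\tau\,\phi(0,0;k,p)^2=1$ extends to the whole strip by analyticity. Consequently $\tau$ has no zero in the strip, and Eq.~(\ref{ansatz}) represents $\phi$ throughout it. Substitution in Eq.~(\ref{factor}) gives our main result. {\em For all $g$, all $\eta>0$ and all $\Gamma>0$, the steady state is}
\begin{equation}
\hat P({\bf r},{\bf u};k,p)=\frac{1}{(2\pi)^2\tau}
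\exp\left[\frac{k^2}{2\eta}+\frac{p^2}{2}-\frac{\rho^2+u^2}{2}
-\frac{A\rho^2+2B\,{\bf r}\cdot{\bf u}+Cu^2}{2\tau}\right],\label{main}
\end{equation}
{\em where $\tau,A,B,C$ are given by Eqs.~(\ref{taurec}) and (\ref{ABC}) and are evaluated at $(gk,gp)$.} The density itself is
\begin{equation}
P=\int_{\mathbb{R}^2}\frac{dk\,dp}{(2\pi)^2}\,e^{-ikz-ipv_z}\hat P({\bf r},{\bf u};ik,ip).
\end{equation}
For imaginary arguments $|\phi|\le1$, and hence $|1/\tau|\le1$. Since $A,B,C$ have order at most $1/4$, the Gaussian factor makes this integral and all its derivatives converge absolutely.

Axial symmetry is not essential. If the coordinate $x$ has frequency $\Omega$ and contributes $-g_xx^2$ to the force, the drift $x\partial_v$ in ${\cal L}$ becomes $\Omega^2x\partial_v$. The same steps give its factor $\phi$, evaluated at $(g_xk,g_xp)$, with $4$ replaced by $4\Omega^2$ in $\Pi$ and with $A=\Omega^2C-(N+\Gamma)B$. The coordinate $y$ is treated separately in the same way. Below we keep to the symmetric trap.

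\subsection{Marginal densities and currents}

We define
\begin{equation}
\theta=\tau+C,\qquad\chi=\tau+A,\qquad\Delta=\tau+A+C+E .
\end{equation}
The relation $\tau E=AC-B^2$ and Eqs.~(\ref{lin}) imply
\begin{equation}
\theta\chi-B^2=\tau\Delta,\qquad N\Delta=2p\,\theta .\label{Delta}
\end{equation}
Gaussian integration of Eq.~(\ref{main}) gives the marginal laws of the position, of the velocity and of the axial pair:
\begin{align}
\hat P({\bf r};k)&=\frac{e^{k^2/2\eta}}{2\pi\theta}\,e^{-\rho^2\Delta/2\theta}
&&\text{at }(gk,0),\label{Px}\\
\hat P({\bf u};p)&=\frac{e^{p^2/2}}{2\pi\chi}\,e^{-u^2\Delta/2\chi}
&&\text{at }(0,gp),\label{Pv}\\
\left\langle e^{kz+pv_z}\right\rangle&=\frac{e^{\Sigma/2}}{\Delta}
&&\text{at }(gk,gp).\label{Pz}
\end{align}
The right-hand column gives the arguments of $\theta,\chi,\Delta$. The reasoning used for $\tau$ shows that these functions have no zeros in the strip, so the formulas also hold for the Fourier transforms.

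The two currents are ${\bf J_x}=\int d{\bf v}\,{\bf v}P$ and ${\bf J_v}=\int d{\bf x}\,[{\bf F}_{\rm tot}-\Gamma{\bf v}-\Gamma\nabla_{\bf v}]P$, where ${\bf F}_{\rm tot}$ is the total force. In the Gaussian weight (\ref{main}), the mean of ${\bf u}$ at fixed ${\bf r}$ is $-B{\bf r}/\theta$, and the mean of ${\bf r}$ at fixed ${\bf u}$ is $-B{\bf u}/\chi$. The transverse parts of the transformed currents are thus $-(B/\theta){\bf r}\hat P({\bf r};k)$ and $[B/\chi+\Gamma(\Delta/\chi-1)]{\bf u}\hat P({\bf u};p)$. Both currents are divergence free, and this fixes their axial parts because $\partial_z$ and $\partial_{v_z}$ transform into $-k$ and $-p$. We find
\begin{align}
\hat{\bf J}_{\bf x}&=-\frac{B}{k\theta}
\left[k\,{\bf r}+\left(2-\frac{\Delta}{\theta}\rho^2\right){\bf e}_z\right]\hat P({\bf r};k),\label{Jx}\\
\hat{\bf J}_{\bf v}&=\frac{B+\Gamma(C+E)}{p\chi}
\left[p\,{\bf u}+\left(2-\frac{\Delta}{\chi}u^2\right){\bf e}_z\right]\hat P({\bf u};p),\label{Jv}
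\end{align}
with the arguments of Eqs.~(\ref{Px}) and (\ref{Pv}) respectively. The stream function of ${\bf J_x}$ is
\begin{equation}
\hat\psi=-\frac{B}{k\theta}\,\rho^2\hat P({\bf r};k).\label{psi}
\end{equation}
As for $P$, the inverse transforms are smooth functions.

\subsection{Comparison with first order perturbation theory}

On linear forms $N^2=\Gamma N-\eta$, so the first step of Eq.~(\ref{taurec}) is elementary. Writing
\begin{equation}
S=(\eta+2\Gamma^2)\left[(4-\eta)^2+6(2+\eta)\Gamma^2\right],\qquad b=6\Gamma^2+2+\eta,
\end{equation}
we find the terms of degree one,
\begin{subequations}\label{first}
\begin{align}
S\tau_1&=8\Gamma^2(6\Gamma^2+8-5\eta)\,k/\eta-8\Gamma(6\Gamma^2+4-\eta)\,p,\\
SC_1&=4(6\Gamma^2+4-\eta)\,k+16\Gamma(1-\eta)\,p,\\
SB_1&=-4\Gamma b\,k-2\left[\eta(4-\eta)+6(2-\eta)\Gamma^2\right]p,\\
SA_1&=2\left[12\Gamma^4+4(2\eta+1)\Gamma^2+(\eta-2)(\eta-4)\right]k+8\Gamma b\,p,
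\end{align}
\end{subequations}
and $E_1=0$. To first order, the relative correction to the Gibbs density is $-g(\tau_1+A_1\rho^2/2+B_1{\bf r}\cdot{\bf u}+C_1u^2/2)$, with $(k,p)$ replaced by $(\eta z,v_z)$. This reproduces all eight coefficients found in \cite{mangeat}, apart from the term that we absorbed by moving the origin. The prefactors in Eqs.~(\ref{Jx}) and (\ref{Jv}) reduce to $4g\Gamma b/S$ and $-2g[\eta(4-\eta)+2(2+\eta)\Gamma^2]/S$, which are the current amplitudes obtained there.

These amplitudes also have an exact meaning. Setting $k=0$ in Eq.~(\ref{psi}) shows that, for every $g$,
\begin{equation}
\int dz\,\psi(\rho,z)=\frac{4g\Gamma b}{S}\,\frac{\rho^2e^{-\rho^2/2}}{2\pi}.\label{sumrule}
\end{equation}
First order theory is thus exact for the current integrated along the beam. Combining this with the energy balance $\Gamma(\langle v_z^2\rangle-1)=-g\langle\rho^2v_z\rangle$ gives
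\begin{equation}
\langle v_z^2\rangle=1+\frac{16g^2b}{S},\label{vz2}
\end{equation}
which will serve as a check below. The shape of the vortex, on the other hand, does depend on the damping. Its mean height $z_c(\rho)=\int dz\,z\psi/\int dz\,\psi$ equals $\partial_k\ln\hat\psi$ at $k=0$. Since $\Delta/\theta=1+(A+E)/\theta$, it lies exactly on the paraboloid
\begin{equation}
z_c(\rho)=z_c(0)-\frac{g\rho^2}{S}\left[12\Gamma^4+4(2\eta+1)\Gamma^2+(\eta-2)(\eta-4)\right].
\end{equation}

\section{Tails of the axial distribution}

\subsection{Decay lengths and the transition at critical damping}

To locate the zeros of $\Delta$ we use the expansion of Kac and Siegert \cite{kacsiegert}. The equilibrium process can be written as $x(-s)=\sum_i\zeta_if_i(s)$, with independent standard Gaussian variables $\zeta_i$. Here $\{f_i\}$ is any orthonormal basis of the Sobolev space $H^2(\mathbb{R})$ with the translation invariant norm
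\begin{equation}
\|f\|^2=\frac{1}{2\Gamma}\int_{-\infty}^\infty ds\,(\ddot f+\Gamma\dot f+f)^2 .
\end{equation}
We have $\sum_if_i(s)^2=\langle x^2\rangle=1$. The quadratic form $\int_0^\infty ds\,Gf^2$ is therefore of trace class, and its eigenvalues satisfy $\sum_i|\lambda_i|\le\int_0^\infty ds\,|G|$. We choose the basis that diagonalizes it. Adding the contributions of $x$ and $y$ and comparing with Eq.~(\ref{Pz}), we obtain
\begin{equation}
z=z_T-2g\sum_i\lambda_i{\cal E}_i,\qquad\Delta(k,0)=\prod_i(1+2\lambda_ik),\label{ks}
\end{equation}
where the ${\cal E}_i$ are independent exponential variables of mean one. We define the upstream and downstream lengths
\begin{equation}
\ell_-=2g\sup_{\|f\|=1}\int_0^\infty ds\,Gf^2,\qquad
\ell_+=2g\sup_{\|f\|=1}\left(-\int_0^\infty ds\,Gf^2\right).\label{ell}
\end{equation}
When $\ell_\pm>0$, the point $k=\pm1/\ell_\pm$ is the first zero of $\Delta(gk,0)$ on the corresponding side of the origin. It can thus be computed from the series of Sec.~\ref{secexact}.

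Let $n=n_-$ be the multiplicity of the largest eigenvalue. Write $z=Y-\ell_-({\cal E}_1+\dots+{\cal E}_n)$, where $Y$ collects the remaining terms of Eq.~(\ref{ks}). The marginal density is then
\begin{equation}
P(z)=\frac{\left\langle(Y-z)^{n-1}e^{-(Y-z)/\ell_-}\,{\bf 1}_{Y>z}\right\rangle}{(n-1)!\,\ell_-^n}.
\end{equation}
All moments of $Y$ are finite, and so is $\langle e^{-Y/\ell}\rangle$ for some $\ell<\ell_-$. Dominated convergence therefore applies as $z\to-\infty$. The same argument works on the other side, so whenever $\ell_\pm>0$ we have
\begin{equation}
P(z)\sim c_\pm|z|^{n_\pm-1}e^{-|z|/\ell_\pm}\qquad(z\to\pm\infty),\label{tails}
\end{equation}
with constants $c_\pm>0$.

The function $G$ is positive at small $s$, so $\ell_->0$ and the upstream tail is always exponential. The downstream tail depends on how $Q$ compares with $Q_c=1/(2\sqrt\eta)$, the value at which the axial oscillator is critically damped. If $Q\le Q_c$, then $G\ge0$ and $\ell_+=0$. In this case $z_S\le0$, which gives the Gaussian bound
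\begin{equation}
P(z)=\langle P_0(z-z_S)\rangle\le P_0(z)\qquad(z\ge0).
\end{equation}

If $Q>Q_c$, then $G(s)=e^{-\Gamma s/2}\sin(\omega s)/\omega$ with $\omega=\sqrt{\eta-\Gamma^2/4}$. It follows that $G(s+\pi/\omega)=-qG(s)$, where
\begin{equation}
q=\exp\left(-\frac{\pi}{\sqrt{Q^2/Q_c^2-1}}\right).
\end{equation}
Because $G\ge0$ on the first half period,
\begin{equation}
-\int_0^\infty ds\,G(s)f(s)^2\le q\int_0^\infty ds\,G(s)f(s+\pi/\omega)^2,
\end{equation}
with equality when $f$ vanishes on $[0,\pi/\omega]$. The norm is translation invariant, so for any normalized $f_0$ supported in $[0,\pi/\omega]$ we obtain
\begin{equation}
0<2gq\int_0^\infty ds\,Gf_0^2\le\ell_+\le q\,\ell_- .\label{ellbounds}
\end{equation}
{\em The downstream tail is therefore exponential if and only if $Q>Q_c$.} As $Q$ decreases to $Q_c$ we can keep $f_0$ fixed, and we also have $\ell_-\le2g\int ds\,|G|\le8g/\Gamma^2$. The ratio $\ell_+/(gq)$ then stays between two positive constants, so $\ell_+$ vanishes at $Q_c$ with an essential singularity. Physically, a large transverse excursion lowers the radiation pressure and lets the particle move upstream. It can carry the particle far downstream only through an inertial overshoot.

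The same analysis applies to $v_z$, with $\dot G$ in place of $G$. This function takes both signs, since $\int_0^\infty ds\,\dot G=0$. The distribution of $v_z$, which is Maxwellian at first order \cite{mangeat}, thus has two exponential tails at every finite damping.

\subsection{Divergence of the perturbation series}

Write $1/\Delta(k,0)=\sum_nh_nk^n$. By Eq.~(\ref{Pz}), the expansion of the axial density in powers of $g$ is
\begin{equation}
P_0(z)\sum_{n\ge0}g^nh_n\,\eta^{n/2}\,{\rm He}_n(\sqrt\eta\,z),\label{series}
\end{equation}
where ${\rm He}_n$ are the Hermite polynomials. Taylor's theorem applied to $\langle P_0(z-z_S)\rangle$ shows that this is an asymptotic expansion.

We have shown that $\ell_+<\ell_-$ in all cases. The meromorphic function $1/\Delta(k,0)$ therefore has only one pole of smallest modulus, and $|h_n|^{1/n}$ tends to a positive limit. Moreover $\limsup_n|{\rm He}_n(y)|^{1/n}=\infty$ for every $y$. Otherwise $\sum_n{\rm He}_n(y)t^n/n!=e^{yt-t^2/2}$ would grow at most exponentially in complex $t$. The terms of the series (\ref{series}) are thus unbounded, and {\em it diverges for every $z$ and every $g\ne0$.}

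\section{Weakly damped particles}

We now let $\Gamma\to0$, with $\mu_\pm=\Gamma/2\pm i\omega$. In this regime $t_{nm}=t_{mn}^*$, $s_\pm\to(p\pm ik/\sqrt\eta)/2$ and $s_+s_-\to\Sigma/4$. It is enough to take the limit of each Taylor coefficient. The moments are polynomials in these coefficients, and the limiting generating functions found below are analytic at the origin. Convergence in distribution then follows from the method of moments \cite{billingsley}. All error terms in this section are for fixed $m$ and $n$.

In Eq.~(\ref{tmn}) we now have $L=i\omega(m-n)+\Gamma(m+n+2)/2$. For $m=n$ the denominator is of order $\Gamma^3$. For $m\ne n$ it is of order one unless $|m-n|\omega\to2$, and even then it is at least of order $\Gamma$ because of the imaginary part of $L^2$. With $L_n=i\omega+(n+3/2)\Gamma$, the two cases $m-n=1$ and $m-n=0$ read
\begin{align}
t_{n+1,n}&=8\Gamma\,\frac{[L_n+(n+1)\Gamma]\,t_{nn}+[3i\omega+O(\Gamma)]\,t_{n+1,n-1}}
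{L_n(L_n^2-\Gamma^2)(L_n^2+4-\Gamma^2)},\label{off}\\
t_{n+1,n+1}&=\frac{4+O(\Gamma^2)}{(n+1)(n+2)(n+3)\Gamma^2}\,
{\rm Re}\left\{[L_n+(n+2)\Gamma]\,t_{n+1,n}\right\}.\label{diag}
\end{align}

\subsection{Traps away from resonance}
\label{secgeneric}

Fix $g$ and $\eta\ne1,4$. We show by induction on $m+n$ that $t_{mn}$ is $O(1)$ for $m=n$, $O(\Gamma)$ for $|m-n|=1$, and $O(\Gamma^2)$ otherwise. For $|m-n|=1$ or $2$, the step follows from Eq.~(\ref{tmn}) because the denominator is of order one. For $|m-n|\ge3$, both preceding coefficients are $O(\Gamma^2)$ and the denominator is at least of order $\Gamma$.

For the diagonal we insert Eq.~(\ref{off}) into Eq.~(\ref{diag}). The leading term is purely imaginary, and expanding around $L_n=i\omega$ gives
\begin{equation}
{\rm Re}\,\frac{L_n+(2n+3)\Gamma}{L_n^2(L_n^2+4)}=-\left(n+\tfrac32\right)\alpha\Gamma+O(\Gamma^2),
\qquad\alpha=\frac{4+\eta}{\eta(4-\eta)^2}.
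\end{equation}
Therefore
\begin{equation}
t_{n+1,n+1}=-\frac{32\alpha(n+3/2)}{(n+1)(n+2)(n+3)}\,t_{nn}+O(\Gamma),\qquad
t_{n+1,n}=-\frac{8\Gamma\,t_{nn}}{\eta(4-\eta)}+O(\Gamma^2),
\end{equation}
which completes the induction. Thus $\tau$ tends to ${}_1F_2(\tfrac32;2,3;-8\alpha\Sigma)$, a function of $\Sigma$ alone. Since $N\Sigma=0$ at $\Gamma=0$, Eq.~(\ref{ABC}) gives the limits
\begin{equation}
C=\frac{\Sigma}{2}\frac{d\tau}{d\Sigma}+\frac{4k\tau}{\eta(4-\eta)},\qquad
B=-\frac{2p\tau}{4-\eta},\qquad A=C-\frac{2k\tau}{4-\eta}.
\end{equation}
In Eq.~(\ref{main}), the terms proportional to $k\tau$ and $p\tau$ only shift the axial variables. We remove them by defining
\begin{equation}
Z=z+g\,\frac{(2-\eta)\rho^2+2u^2}{\eta(4-\eta)},\qquad
W=v_z-\frac{2g\,{\bf r}\cdot{\bf u}}{4-\eta}.
\end{equation}
We also use ${}_1F_2(\tfrac32;2,3;-w^2)=[2{\rm J}_1(w)/w]^2$ \cite{watson}. The limiting steady state, transformed with respect to $(Z,W)$, is then
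\begin{equation}
\hat P=\frac{e^{\Sigma/2}}{(2\pi)^2}\left[\frac{w}{2{\rm J}_1(w)}\right]^2
\exp\left[-\frac{w{\rm J}_0(w)}{2{\rm J}_1(w)}\,\frac{\rho^2+u^2}{2}\right],
\qquad w^2=8\alpha g^2\Sigma .\label{weak}
\end{equation}

Integration over ${\bf r}$ and ${\bf u}$ gives $\langle e^{kZ+pW}\rangle=e^{\Sigma/2}/{\rm J}_0(w)^2$. By the product formula for ${\rm J}_0$, this equals $\langle e^{\Theta\Sigma/2}\rangle$ with
\begin{equation}
\Theta=1+16\alpha g^2\sum_{n\ge1}\frac{{\cal E}_n+{\cal E}'_n}{j_{0,n}^2},
\end{equation}
where the ${\cal E}_n$ and ${\cal E}'_n$ are independent exponential variables of mean one. In the limit of vanishing friction, $(Z,W)$ thus has a Gibbs distribution at the random temperature $\Theta T$. As a check, $\sum_nj_{0,n}^{-2}=1/4$ gives $\langle v_z^2\rangle=1+8\alpha g^2+8g^2/(4-\eta)^2$, which is Eq.~(\ref{vz2}) at $\Gamma=0$.

\subsection{The resonance at $\eta=4$}

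A resonance at $\eta=4$ was anticipated in \cite{mangeat} from the denominator $S$. To resolve it we set $\omega=2+\delta\Gamma$, and hold the detuning $\delta$ and the product $gQ$ fixed. The relevant coefficients are then $\tilde t_{mn}=\Gamma^{m+n}t_{mn}$, which obey Eq.~(\ref{tmn}) with one more factor $\Gamma$ on the right.

The denominator in Eq.~(\ref{off}) is now $32\Gamma(n+3/2+i\delta)+O(\Gamma^2)$, while those with $|m-n|\ge2$ are of order one. Induction on $m+n$ gives $\tilde t_{mn}=O(\Gamma^2)$ for $|m-n|\ge2$, together with
\begin{align}
\tilde t_{n+1,n}&=\frac{i\Gamma\,\tilde t_{nn}}{2(n+3/2+i\delta)}+O(\Gamma^2),\\
\tilde t_{n+1,n+1}&=-\frac{4(n+3/2)\,\tilde t_{nn}}{(n+1)(n+2)(n+3)\left[(n+3/2)^2+\delta^2\right]}+O(\Gamma).
\end{align}
By Eq.~(\ref{Delta}), the coefficients of $\Delta$, scaled in the same way, satisfy
\begin{equation}
(L-\Gamma)\tilde\Delta_{mn}=(L+\Gamma-\mu_+)\tilde t_{m-1,n}+(L+\Gamma-\mu_-)\tilde t_{m,n-1}.
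\end{equation}
The right-hand side is always $O(\Gamma)$, so only $m=n$ survives. For these terms we find $\tilde\Delta_{nn}=\frac12(n+1)(n+2)\tilde t_{nn}+O(\Gamma)$. Summing the series, we obtain the limit law
\begin{equation}
\left\langle e^{kz+pv_z}\right\rangle=
\frac{e^{\Sigma/2}}{{}_1F_4\left(\tfrac32;\,1,2,\tfrac32+i\delta,\tfrac32-i\delta;\,-g^2Q^2\Sigma\right)}.\label{res}
\end{equation}
It gives $\langle v_z^2\rangle=1+6g^2Q^2/(9+4\delta^2)$, again in agreement with Eq.~(\ref{vz2}). Near this resonance the effective coupling is $gQ$. An arbitrarily weak scattering force thus produces a non-Gaussian distribution at sufficiently low friction.

\subsection{Counter-rotating vortices near $\eta=1$}
\label{seccounter}

The other exceptional value, $\eta=1$, causes no singularity at first order. We set $\omega=1+\delta\Gamma$ and hold $g>0$ and $\delta\ne0$ fixed. The denominators with $|m-n|=2$ are now of order $\Gamma$. In the induction of Sec.~\ref{secgeneric}, the corresponding coefficients become $O(\Gamma)$. They add a term $O(\Gamma^2)$ to Eq.~(\ref{off}), and hence a bounded term to Eq.~(\ref{diag}). So $t_{nn}=O(1)$ and $t_{mn}=O(\Gamma)$ for $m\ne n$. All Taylor coefficients of $\tau$, $A$, $B$, $C$ and $E=(AC-B^2)/\tau$ therefore remain bounded.

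Equation (\ref{tmn}) gives
\begin{equation}
t_{10}=-\frac{8\Gamma}{3}+O(\Gamma^2),\qquad
t_{20}=\frac{3i\,t_{10}}{8(1+i\delta)}+O(\Gamma^2)=-\frac{i\Gamma}{1+i\delta}+O(\Gamma^2).
\end{equation}
In $B=-N(N+2\Gamma)\tau/(4\Gamma)$, the coefficient of $s_+^2$ thus tends to $-i/(1+i\delta)$, and that of $s_+s_-$ tends to zero. At $p=0$ we have $s_\pm^2\to-k^2/4$, so the quadratic part of $B(k,0)$ tends to $\delta k^2/[2(1+\delta^2)]$. Its linear part is $O(\Gamma)$ by Eq.~(\ref{first}).

Now fix $\rho>0$ and let $\psi_n=\int dz\,z^n\psi(\rho,z)$. Equation (\ref{psi}) yields
\begin{equation}
\psi_0=O(\Gamma),\qquad
\psi_1\to-\frac{g^2\delta}{2(1+\delta^2)}\,\frac{\rho^2e^{-\rho^2/2}}{2\pi},\qquad
\psi_2=O(1).\label{moments}
\end{equation}
The first order spatial current vanishes with the friction, but the limit of $\psi_1$ shows that the exact current does not. If $\psi(\rho,\cdot)$ had a constant sign, the Cauchy-Schwarz inequality would give $\psi_1^2\le\psi_0\psi_2$, which contradicts Eq.~(\ref{moments}) at small $\Gamma$. Hence {\em for every $g>0$, $\delta\ne0$ and $\rho>0$, the flux through the disc of radius $\rho$ changes sign along the beam once $\Gamma$ is small enough.}

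To interpret this, note that
\begin{equation}
2\pi\psi(\rho,z)=\left\langle v_S\,P_0(z-z_S)\,{\bf 1}_{|{\bf r}|<\rho}\right\rangle .
\end{equation}
This tends to zero as $|z|\to\infty$, uniformly in $\rho$. As $\rho\to\infty$ it tends, uniformly in $z$, to the flux through a whole plane, which vanishes in the steady state. The smooth function $\psi$ is therefore zero on the axis and at infinity, and it takes both signs. Choose a small $c>0$ such that $\pm c$ are regular values, as Sard's theorem allows. The sets $\{\psi>c\}$ and $\{\psi<-c\}$ are bounded and non-empty. By Eq.~(\ref{stream}), their outer boundaries are closed streamlines traversed in opposite senses. The steady state thus contains counter-rotating vortices. Unlike those of \cite{moyses}, they occur for a purely quadratic force, and by Eq.~(\ref{psipos}) the change of sign of $\psi$ requires inertia.

\section{Conclusion}

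We have determined the steady state of the minimal model of a non-conservative optical trap for all values of its parameters, which answers the question raised in \cite{mangeat}. The distribution and both currents follow from the entire function $\tau$. The solution shows which first order predictions survive at finite force. The current integrated along the beam is given exactly by first order theory. The Maxwellian law of the axial velocity and the damping independent shape of the vortex do not survive. The exponential tails, their transition at critical damping and the counter-rotating vortices are all invisible at first order.

These statements concern the model of Eqs.~(\ref{langr}) and (\ref{langz}). In a real beam the parabolic profile holds only for $\rho\lesssim a$, which limits the range over which the tails (\ref{tails}) apply. The two resonances also require much stiffer axial confinement than the typical value $\eta\approx0.3$ quoted in \cite{mangeat}, for which Eq.~(\ref{weak}) is the relevant weak damping limit. We have not treated anharmonic terms, or the smaller $z$ dependent part of the scattering force that is included at first order in \cite{mangeat}. Both make the transverse motion non-Gaussian. A natural next step is to include them by expanding around the present solution instead of around equilibrium.

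\end{document}
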